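# EXCEPTIONAL THRESHOLDS AND POLYHEDRAL PROPAGATION IN BISTABLE EXTENDED MAPPINGS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coutinho and Fernandez proved that a piecewise affine bistable map with arbitrary positive convolution couplings has a unique front, unless its threshold lies in a set of first category. We give a sharp form of this theorem, in a class where the branches of the local map and the couplings may be nonlinear. The exceptional set has zero Hausdorff measure for the gauge $1/\log(1/r)$. The power of the logarithm is optimal, and the set can be dense. Off a set of zero logarithmic capacity, every interface stays at bounded distance from the front.

On $\mathbb Z^d$, for couplings with finite moments, we find one compact set of thresholds, of box dimension zero, off which the fronts exist and are mode-locked in all directions at once. Their velocity is then piecewise linear in the direction, and large droplets either vanish or follow a rational polytope up to a bounded error. This behaviour survives smoothing and noise. For finite range couplings, the velocity is also locked and piecewise linear for an open and dense set of continuous bistable maps.

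## 1 Introduction

Coupled Map Lattices (CML), time-discretised lattice equations and integrodifference recursions describe the competition of two phases by an iteration

$$u^{t+1}=\mathcal L u^t+\mathcal L' f\circ u^t. \tag{1}$$

Here $\mathcal L$ and $\mathcal L'$ are positive convolution operators, and the local map $f$ has the stable fixed points $0$ and $1$. When $f$ is affine, with the same slope, on both sides of a threshold $c$, this becomes

$$u^{t+1}=\mu_1*u^t+\mu_2*H_c\circ u^t, \tag{2}$$

where $H_c$ is the indicator function of $[c,\infty)$, and $\mu_1,\mu_2$ are positive measures with total mass one and $\mu_2\ne0$.

After studying the nearest neighbour CML [2], Coutinho and Fernandez [3] treated (2) on the line for arbitrary couplings. Their main theorem gives a unique front shape and velocity for all $c$ outside a set $G$ of first category. They found sufficient conditions for $G$ to be countable or nowhere dense, noted that it can be uncountable, and left its size in general undetermined. At continuity points of the velocity they located interfaces up to an error $o(t)$. A bounded error was obtained inside the velocity plateaus of the nearest neighbour model [2, Proposition 7.6]. On $\mathbb Z^d$ they constructed planar fronts one direction at a time, with an exceptional set depending on the direction.

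Fronts were later shown to exist for every continuous increasing bistable map [4], and for abstract continuous monotone systems [8]. These theorems do not bear on $G$, which is caused by the discontinuity. Mode-locking of one-dimensional fronts is studied in [1, 2]. We know of no result that gives locking in all directions simultaneously for these models.

The purpose of this article is to determine how large $G$ can be, and to describe propagation in all directions off a single small set of thresholds. We keep one threshold but allow nonlinear contracting branches and nonlinear couplings.

Several ideas come from earlier work. The coding of orbits, the formula for the velocity and the induction along interfaces are adapted from [2, 3]. Playing a polynomial count against an exponential contraction is familiar for piecewise contractions of the interval, where exceptional sets have dimension zero [9, 13] and logarithmic gauges appear [12, 14]. Polygonal growth with bounded error is classical for monotone two-state cellular automata [10, 19], and islands built as Minkowski sums occur in proofs of Toom's erosion theorem [17]. Unlike these automata, our systems have continuous states, so their codes have infinite memory.

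Section 2 defines the system and represents its orbits by a monotone set function. Section 3 contains the sharp existence theorem, and Section 4 the bound on interfaces. Section 5 deals with planar fronts and droplets in any dimension. Section 6 passes to smooth and continuous local maps. Two auxiliary lemmas are proved in the appendices.

## 2 Definitions and preliminary results

### 2.1 The dynamical system

Let $\mathcal M$ be the space of bounded Borel functions on $\mathbb R^d$, with the supremum norm $\|\cdot\|$. Let $\Theta\subset\mathcal M$ consist of the functions with values in $\{0,1\}$. We write $\mu*u(x)=\int u(x-y)\,d\mu(y)$. For $c\in(0,1)$ we study

$$u^{t+1}=Q(u^t,H_c\circ u^t), \tag{3}$$

where $Q:\mathcal M\times\Theta\to\mathcal M$ is independent of $c$ and satisfies three conditions.

*(i)* $Q$ commutes with translations.

*(ii)* There are $a\in(0,1)$ and finite positive Borel measures $\mu_1,\mu_2$, with $\mu_1(\mathbb R^d)\le a$, such that for $u\le u'$ and $\theta\le\theta'$,
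$$0\le Q(u',\theta')-Q(u,\theta)\le \mu_1*(u'-u)+\mu_2*(\theta'-\theta).$$

*(iii)* $Q(0,0)=0$ and $Q(1,1)=1$.

We call $\mu_1,\mu_2$ the couplings. The *affine model* (2) is the case of equality in the upper bound of *(ii)*. Another example is

$$Q(u,\theta)=\mu*\big((1-\theta)\,f_0\circ u+\theta\, f_1\circ u\big), \tag{4}$$

where $\mu$ is a probability measure and $f_0\le f_1$ are non-decreasing $a$-Lipschitz maps, with $f_1-f_0$ bounded, $f_0(0)=0$ and $f_1(1)=1$. Its local map equals $f_0$ below the threshold and $f_1$ above.

To treat perturbations together with true orbits, we use the following notion.

**Definition 2.1.** For $\eta\ge0$, a sequence $\{u^t\}_{t\ge0}$ in $\mathcal M$ is an *$\eta$-orbit* if, for all $t$,
$$Q(u^t,H_{c+\eta}\circ u^t)-\eta\le u^{t+1}\le Q(u^t,H_{c-\eta}\circ u^t)+\eta .$$

The $0$-orbits are the orbits of (3).

### 2.2 Basic properties

Apply *(ii)* to the minimum and maximum of two functions. This shows that each $Q(\cdot,\theta)$ is a contraction of ratio $a$. By *(iii)*, it preserves the functions with values in $[0,1]$.

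Let $\Omega=\mathbb R^d\times\{1,2,\dots\}$. A point $(y,j)\in\Omega$ stands for the site at displacement $-y$, seen $j$ steps in the past. Given a Borel set $A\subset\Omega$, put $\theta_j(x)=\mathbf 1_A(-x,j)$ and $Q_j=Q(\cdot,\theta_j)$. Define
$$\Phi(A)=\lim_{n\to\infty}\big(Q_1\circ\dots\circ Q_n(0)\big)(0)\in[0,1].$$
The limit exists by contraction. We also introduce the finite measure
$$m=\sum_{j\ge1}\big(\mu_2*\mu_1^{*(j-1)}\big)\otimes\delta_j$$
on $\Omega$. With $M=\mu_2(\mathbb R^d)/(1-a)$, it satisfies

$$m\{j>n\}\le Ma^n\qquad(n=0,1,\dots). \tag{5}$$

In the affine model, $\Phi=m$.

**Lemma 2.2.**

*(a) $\Phi(\emptyset)=0$, $\Phi(\Omega)=1$, and $\Phi(A)\le\Phi(B)+m(A\setminus B)$ for all Borel sets $A,B$.*

*(b) If $w^{s+1}=Q(w^s,\theta^s)$ for $0\le s<t$, then*
$$\big|w^t(x)-\Phi\{(y,j):j\le t,\ \theta^{t-j}(x-y)=1\}\big|\le a^t\|w^0\|.$$

*(c) For an $\eta$-orbit, let $A^\pm=\{(y,j):j\le t,\ u^{t-j}(x-y)\ge c\pm\eta\}$ and $e_t=a^t\|u^0\|+\eta/(1-a)$. Then*
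$$\Phi(A^+)-e_t\le u^t(x)\le\Phi(A^-)+e_t .$$

*Proof.* The values at $\emptyset$ and $\Omega$ follow from *(iii)* and contraction. If $B\subset B'$, iterating *(ii)* gives $0\le\Phi(B')-\Phi(B)\le m(B'\setminus B)$. Apply this to $A\subset A\cup B$ and to $B\subset A\cup B$ to obtain (a).

When $w^0=0$, the difference in (b) vanishes, by *(i)* and $Q(0,0)=0$. The general case follows by contraction.

For (c), let $w^0=u^0$ and $w^{s+1}=Q(w^s,H_{c+\eta}\circ u^s)$. For a constant $r\ge0$ we have $Q(w-r,\theta)\ge Q(w,\theta)-ar$. By induction, $u^s\ge w^s-\eta/(1-a)$, and (b) gives the lower bound. The upper bound is symmetric. $\square$

By (a), $\Phi$ is monotone and is continuous along monotone sequences of sets. The next lemma bounds the speed at which either phase can be invaded.

**Lemma 2.3.** *Let $0\le\eta\le\eta_0:=\frac14(1-a)\min(c,1-c)$. There is $R$, depending only on $Q$, $c$ and $\|u^0\|$, with the following property for every $\eta$-orbit. If $u^t\ge c+\eta$ on the ball $B(x,R)$, then $u^{t+1}(x)\ge c+\eta$. If $u^t<c-\eta$ on that ball, then $u^{t+1}(x)<c-\eta$.*

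*Proof.* Lemma 2.2(c) gives $\|u^t\|\le\|u^0\|+2$. Choose $R$ so that
$$\tau:=(\|u^0\|+3)\,(\mu_1+\mu_2)\{|y|\ge R\}<2\eta_0 .$$
By *(ii)* and *(iii)*,
$$1-\mu_1*(1-u)^+-\mu_2*(1-\theta)\le Q(u,\theta)\le\mu_1*u^++\mu_2*\theta .$$
In the first case this yields $u^{t+1}(x)\ge1-a(1-c)-\tau-\eta>c+\eta$. In the second it yields $u^{t+1}(x)\le ac+\tau+\eta<c-\eta$. $\square$

## 3 The fronts

In this section and the next, $d=1$ and the couplings are arbitrary.

### 3.1 The existence of fronts

**Definition 3.1** ([3]). A *front* of velocity $v$ is an orbit $u^t(x)=\phi(x-vt-x_0)$, $t\in\mathbb Z$, of (3) whose shape $\phi\in\mathcal M$ satisfies $H_c\circ\phi=H_0$.

Let $G$ be the set of $c\in(0,1)$ for which there is no front. For $s>0$, let $\mathcal H_s$ be the Hausdorff measure with gauge $r\mapsto(\log 1/r)^{-s}$.

**Theorem 3.2.**

*(a) For every $c\in(0,1)\setminus G$ the front shape and velocity are unique. The shape is non-decreasing and right continuous, with limits $0$ and $1$. The velocity is the value at $c$ of a non-decreasing, left continuous function $\bar v:(0,1)\to\mathbb R$.*

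*(b) The set $G$ is contained in a countable union of compact sets of zero $\mathcal H_1$ measure.*

*(c) For every $a\in(0,1)$ there is an affine model with $\mu_1=a\delta_0$ such that $\mathcal H_s(G\cap I)=\infty$ for all $s<1$ and all non-degenerate intervals $I\subset(0,1)$.*

Statement (b) implies that $G$ is of first category, as proved in [3] for the affine model. It also implies that $G$ has zero Lebesgue measure and Hausdorff dimension zero. By (c), the exponent $1$ cannot be lowered and $G$ need not be nowhere dense, even in the affine model.

### 3.2 Proof of uniqueness

Define

$$\phi(z,v)=\Phi\{(y,j):y\le z+jv\},\qquad \bar v(c)=\min\{v:\phi(0,v)\ge c\}. \tag{6}$$

By Lemma 2.2(a), $\phi$ is non-decreasing and right continuous in each variable, with limits $0$ and $1$. Hence $\bar v$ is finite, non-decreasing and left continuous. The left limits of $\phi$ at $(0,v)$ in the two variables both equal $\Phi\{y<jv\}$. Therefore

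$$\Phi\{y<j\bar v(c)\}\le c\le\Phi\{y\le j\bar v(c)\}. \tag{7}$$

A front shape of velocity $v$ is a fixed point of the contraction $U\mapsto Q(U,H_0)(\cdot+v)$. By Lemma 2.2(b), the $t$-th iterate of $0$ under this map is $z\mapsto\Phi\{j\le t,\ y\le z+jv\}$. The unique fixed point is therefore $\phi(\cdot,v)$. So a front of velocity $v$ exists exactly when
$$\phi(0,v)\ge c\quad\text{and}\quad\phi(z,v)<c\ \text{ for all } z<0 .$$
In that case, $v'<v$ implies $\phi(0,v')\le\phi(v'-v,v)<c$. Hence $v=\bar v(c)$, which proves (a). We have also shown that
$$G=\bigcup_{l\ge1}G_{1/l},\qquad G_\delta=\{c:\phi(-\delta,\bar v(c))\ge c\}.$$

### 3.3 Size of the non-existence set $G$

Let $\nu$ be the locally finite measure on $(0,1)$ defined by $\nu([c,c'))=\bar v(c')-\bar v(c)$. The key fact is that the velocity rises steeply at each point of $G$.

**Lemma 3.3.** *If $c'\in G_\delta$, $n\ge1$ and $0<c<c'-Ma^n$, then $\nu([c,c'))\ge\delta/n$.*

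*Proof.* Put $v=\bar v(c)$ and $v'=\bar v(c')$, and suppose that $n(v'-v)<\delta$. For $j\le n$, the inequality $y\le jv'-\delta$ then implies $y<jv$. By Lemma 2.2(a), (5) and (7),
$$c'\le\phi(-\delta,v')\le\Phi\{y<jv\}+Ma^n\le c+Ma^n,$$
a contradiction. $\square$

*Proof of Theorem 3.2(b).* Fix $\delta>0$ and a compact interval $I\subset(0,1)$. Let $F$ be the closure of $G_\delta\cap I$, which we may assume non-empty. It suffices to show that $\mathcal H_1(F)=0$.

By Lemma 3.3, a subset of $G_\delta\cap I$ whose points are more than $Ma^n$ apart has at most $1+n\nu(I)/\delta$ elements. Taking a maximal such subset, we cover $F$ by $O(n)$ closed intervals of length $2Ma^n$.

Next we count the long gaps. Let $(\alpha_i,\beta_i)$ be the bounded components of $\mathbb R\setminus F$, and put $\nu_i=\nu([\alpha_i,\beta_i])$. Then $\sum_i\nu_i\le2\nu(I)$. Suppose that $\beta_i-\alpha_i>Ma^n$. Apply Lemma 3.3 with $c=\alpha_i$ and with points $c'\ge\beta_i$ of $G_\delta$ tending to $\beta_i$. This gives $\nu_i\ge\delta/n$. The number $N_n$ of such gaps therefore satisfies
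$$\frac{\delta N_n}{n}\le\sum_i\min\Big(\nu_i,\frac\delta n\Big)\longrightarrow0,$$
by dominated convergence.

Remove these $N_n$ gaps from the convex hull of $F$. There remain $N_n+1$ intervals, which cover $F$. All their points lie within $Ma^n$ of $F$, so by the first covering each has length $O(na^n)$. The sum of the gauge over these intervals is $O((N_n+1)/n)$, which tends to $0$. $\square$

### 3.4 A dense non-existence set

We prove Theorem 3.2(c). For each $i\ge1$, choose a compact set $K_i\subset[2^i,2^i+2^{-i}]$ of Hausdorff dimension zero that carries a non-atomic probability measure $\rho_i$. Put
$$\rho=\sum_i2^{-i}\rho_i,\qquad\mu_1=a\delta_0,\qquad\mu_2=(1-a)\rho .$$
Then
$$\phi(z,v)=(1-a)\sum_{j\ge1}a^{j-1}\rho\big((-\infty,z+jv]\big).$$
The function $\psi=\phi(0,\cdot)$ is continuous, and $\psi(0)=0$.

Fix $V=[v_0,v_1]\subset(0,\infty)$. Take $v<v'$ in $V$ and put $h=v'-v$. Let $i\ge1$ be the least integer with $2^i\ge v_1+v_1(v_1+1)/h$, and let $j$ be the largest integer with $jv<2^i$. Then $j\ge(v_1+1)/h$, so
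$$jv'\ge2^i-v_1+jh\ge2^i+1 .$$
Thus $K_i\subset(jv,jv']$. Since $2^i$ and $j$ are $O(1/h)$, there is $C=C(V,a)$ with

$$\psi(v')-\psi(v)\ge(1-a)a^{j-1}2^{-i}\ge e^{-C/h}. \tag{8}$$

Consequently $\psi$ is a homeomorphism from $(0,\infty)$ onto $(0,1)$, with inverse $\bar v$. On $\psi(V)$,
$$|\bar v(c)-\bar v(c')|\le \frac{C}{\log(1/|c-c'|)} .$$

Let $E$ be the set of $v>0$ for which $\{v,2v,3v,\dots\}$ is at positive distance from $\bigcup_iK_i$. For $v\in E$ and small $\delta$ we have $\phi(-\delta,v)=\phi(0,v)$. Hence $\psi(E)\subset G$. The following lemma is proved in Appendix A.

**Lemma 3.4.** *The set $E$ has Hausdorff dimension $1$ in every non-degenerate interval of $(0,\infty)$.*

If $\mathcal H_s(G\cap\psi(V))$ were finite for some $s<1$, the modulus of continuity of $\bar v$ would give $E\cap V$ finite $s$-dimensional Hausdorff measure. This contradicts the lemma. $\square$

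## 4 Velocity of interfaces

**Definition 4.1** ([3]). A function $u\in\mathcal M$ is a *$c$-interface* if $u<c$ near $-\infty$ and $u\ge c$ near $+\infty$. Its position is described by
$$J_{\rm i}(u)=\inf\{x:u(x)\ge c\}\le J_{\rm s}(u)=\sup\{x:u(x)<c\}.$$

By Lemma 2.3, the dynamics maps $c$-interfaces to $c$-interfaces.

Let $Z$ be the set of $c\in(0,1)$ at which the logarithmic potential of $\nu$ is infinite:
$$\int_I\log\frac1{|c-c'|}\,d\nu(c')=\infty .$$
Here $I\subset(0,1)$ is any compact interval with $c$ in its interior. The potential of a finite, compactly supported measure is finite off a set of zero logarithmic capacity, and countable unions of such sets have zero capacity [15, Chapter 3]. Hence $Z$ has zero capacity, and in particular Hausdorff dimension zero.

**Theorem 4.2.** *If $c\notin Z$, then the front exists, and the orbit of every $c$-interface satisfies*
$$J_{\rm i}(u^t)=t\bar v(c)+O(1),\qquad J_{\rm s}(u^t)=t\bar v(c)+O(1).$$

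*Proof.* Let $K>0$. The number of $t\ge0$ with $|c-c'|\le Ka^t$ is at most $1+\log^+(K/|c-c'|)/\log(1/a)$. Since $c\notin Z$, it follows that

$$\sum_{t\ge t_0}\nu\big([c-Ka^t,c+Ka^t]\big)<\infty, \tag{9}$$

where $t_0$ is large enough for these intervals to lie in $(0,1)$. If $c$ belonged to $G_\delta$, Lemma 3.3 would bound the terms below by $\delta/t$ for $K=2M$. Hence $c\notin G$.

Now take $K=M+\|u^0\|$ and define
$$v_t^\pm=\bar v\big(c\pm Ka^{\max(t,t_0)}\big),\qquad X_t^\pm=\pm C+\sum_{s=1}^tv_s^\pm .$$
The sequence $v_t^+$ is non-increasing and $v_t^-$ is non-decreasing. Hence, for $1\le j\le t$,
$$X_t^+-X_{t-j}^+\ge jv_t^+,\qquad X_t^--X_{t-j}^-\le jv_t^- .$$

We claim that $u^t\ge c$ on $[X_t^+,\infty)$ and $u^t<c$ on $(-\infty,X_t^-)$. By Lemma 2.3, this holds for $t\le t_0$ if $C$ is large. Let $t>t_0$ and assume the claim at all earlier times. Let $A=A^+=A^-$ be the set in Lemma 2.2(c), with $\eta=0$.

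Suppose that $x\ge X_t^+$. If $j\le t$ and $y\le jv_t^+$, then $x-y\ge X_{t-j}^+$, so $(y,j)\in A$. By (5) and (7),
$$u^t(x)\ge\Phi\{y\le jv_t^+\}-Ma^t-a^t\|u^0\|\ge c .$$

Suppose that $x<X_t^-$. If $(y,j)\in A$, then $x-y\ge X_{t-j}^-$, so $y<jv_t^-$. By (7),
$$u^t(x)\le\Phi\{y<jv_t^-\}+a^t\|u^0\|\le c-Ma^t<c .$$

The claim follows. The interval $[X_t^-,X_t^+]$ contains $J_{\rm i}(u^t)$, $J_{\rm s}(u^t)$ and $t\bar v(c)$. Its length is bounded, by (9). $\square$

The construction of $X_t^\pm$ works for every $c$. It therefore also extends to (3) the theorem of [3] that interfaces have velocity $\bar v(c)$ at each continuity point of $\bar v$.

## 5 Multi-dimensional extended mappings

### 5.1 Definitions

Let $d\ge1$ and let $k$ be a unit vector. By *(i)*, $Q$ preserves the functions of $k\cdot x$. On these functions it defines a one-dimensional system satisfying *(i)*–*(iii)*, whose couplings are the images of $\mu_1,\mu_2$ under $y\mapsto k\cdot y$. The fronts of this system are the *planar fronts* in the direction $k$. By (6), their velocity is
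$$\bar v_c(k)=\min\{v:\Phi(\Pi(k,v))\ge c\},\qquad\Pi(k,v)=\{(y,j):k\cdot y\le jv\}.$$
This formula defines a positively homogeneous function of $k\in\mathbb R^d$.

Suppose that $\mu_1,\mu_2$ have finite moments of order $p\ge1$. The inequality $|y_1+\dots+y_j|^p\le j^{p-1}\sum|y_i|^p$ shows that the $j$-th term of $m$ has $p$-th moment $O(j^pa^j)$. Hence $\int|y|^p\,dm<\infty$. Together with (5), this gives

$$m(\Omega\setminus\Omega_n)=O(n^{-p}),\qquad\Omega_n=\{(y,j):|y|\le n,\ j\le(\log n)^2\}. \tag{10}$$

### 5.2 The planar fronts

There are uncountably many directions, so the simultaneous existence of planar fronts does not follow from Theorem 3.2. We first establish it for general couplings.

**Proposition 5.1.** *Suppose that the couplings have finite moments of order $p\ge1$. Then, for all $c$ outside a set of Hausdorff dimension at most $d/p$, planar fronts exist in every direction.*

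*Proof.* Fix $\delta,L>0$. Consider the thresholds $c$ which, in some direction $k$, belong to $G_\delta$ and have velocity $v\in[-L,L]$. Choose a $\delta/(5n)$-dense subset of $S^{d-1}\times[-L,L]$ with $O(n^d)$ points. Let $(k',v')$ be a point of this subset within $\delta/(5n)$ of $(k,v)$. Inside $\Omega_n$,
$$\{k\cdot y\le jv-\delta\}\subset\{k'\cdot y\le jv'-\delta/2\}\subset\{k\cdot y<jv\}.$$
On the first set $\Phi\ge c$, and on the last $\Phi\le c$ by (7). By (10), $c$ therefore lies within $O(n^{-p})$ of $\Phi\{k'\cdot y\le jv'-\delta/2\}$. There are $O(n^d)$ such numbers, so these thresholds form a set of dimension at most $d/p$. Take a countable union over $\delta$ and $L$. $\square$

For the rest of Section 5, **the couplings are carried by $\mathbb Z^d$**. By *(ii)*, $Q(u,\theta)(x)$ then depends only on the values of $u$ and $\theta$ on $x+\mathbb Z^d$. Configurations of a CML on $\mathbb Z^d$ are identified with functions that are constant on the cubes $n+[0,1)^d$. The dynamics preserves such functions.

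Define the compact set
$$\Sigma=\overline{\{\Phi(\Pi(k,v)):k\in\mathbb R^d,\ v\in\mathbb R\}}\subset[0,1].$$
It contains $0$ and $1$.

**Theorem 5.2.**

*(a) If the couplings have finite moments of order $p\ge1$, then $\Sigma$ has upper box dimension at most $d^2/p$. In particular, this dimension is zero for finite range or exponentially decaying couplings.*

*(b) If $c\in(0,1)\setminus\Sigma$, planar fronts exist in every direction. Their shapes are unique and stay at distance at least $\operatorname{dist}(c,\Sigma)$ from $c$.*

*(c) For such $c$ there is a finite family $\mathcal F$ of finite non-empty subsets of $\mathbb Q^d$ such that*

$$\bar v_c(k)=\min_{F\in\mathcal F}\ \max_{w\in F}\ k\cdot w\qquad\text{for all }k\in\mathbb R^d. \tag{11}$$

*(d) The map $c\mapsto\bar v_c(\cdot)$ is constant near $c\in(0,1)$ if and only if $c\notin\Sigma$.*

Thus, off $\Sigma$, every direction lies in a plateau, including the irrational directions. The plateaus of all directions have a common interval of thresholds.

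*Proof.* (a) The set $\Omega_n$ contains $N=O(n^d\log^2n)$ points with $y\in\mathbb Z^d$. Membership of $(y,j)$ in $\Pi(k,v)$ is decided by the position of $y/j$ relative to an affine half-space. Half-spaces cut out at most $2\sum_{i\le d}\binom{N-1}{i}\le2N^d$ subsets of $N$ points of $\mathbb R^d$ [5]. By Lemma 2.2(a) and (10), $\Sigma$ lies within $O(n^{-p})$ of a set of $n^{d^2+o(1)}$ numbers. This proves (a).

(b) Let $\varepsilon=\operatorname{dist}(c,\Sigma)$ and $v=\bar v_c(k)$. The number $\Phi\{k\cdot y<jv\}$ is a limit of values $\Phi(\Pi(k,v'))$, so it belongs to $\Sigma$. Hence (7) improves to

$$\Phi\{k\cdot y<jv\}\le c-\varepsilon,\qquad\Phi(\Pi(k,v))\ge c+\varepsilon . \tag{12}$$

The criterion of Section 3.2 now gives (b).

(c) Choose a finite set $\Lambda\subset\mathbb Z^d\times\{1,2,\dots\}$ with

$$m(\Omega\setminus\Lambda)\le\varepsilon/4 . \tag{13}$$

For any $(k,v)$, the inequality $\Phi(\Pi(k,v))\ge c$ forces $\Phi(\Pi(k,v))\ge c+\varepsilon$, and hence $\Phi(\Pi(k,v)\cap\Lambda)\ge c$. Thus $\Phi(\Pi(k,v))\ge c$ if and only if $\Pi(k,v)$ contains a set $A\subset\Lambda$ with $\Phi(A)\ge c$. Such sets exist and are non-empty. Taking $\mathcal F$ to consist of the corresponding sets $\{y/j:(y,j)\in A\}$ gives (11).

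(d) The condition $\Phi(\Pi(k,v))\ge c$ does not change while $c$ stays in a component of $(0,1)\setminus\Sigma$. Conversely, if $c\in\Sigma$, there are values $c'=\Phi(\Pi(k,v))$ arbitrarily close to $c$. For these, $\bar v_{c'}(k)\le v<\bar v_{c''}(k)$ whenever $c'<c''<1$. $\square$

### 5.3 Interfaces and droplets

The phase $1$ lies on the side of a planar front where $k\cdot x$ is large. The expected shape of a droplet of this phase is therefore
$$W=\{w\in\mathbb R^d:k\cdot w\ge\bar v_c(k)\ \text{for all }k\}.$$

**Theorem 5.3.** *Let $c\in(0,1)\setminus\Sigma$, $\varepsilon=\operatorname{dist}(c,\Sigma)$ and $0\le\eta\le(1-a)\varepsilon/4$. Then $W$ is either empty or a polytope with rational vertices, possibly of lower dimension. For an $\eta$-orbit, put $D_t=\{x:u^t(x)\ge c\}$. There are constants $C$ and $R_0$, depending only on $Q$, $c$ and $\|u^0\|$, for which the following statements hold.*

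*(a) Let $k$ be a unit vector and $L\in\mathbb R$. If $u^0\ge c+\eta$ on $\{k\cdot x\ge L\}$, then for all $t$*
$$D_t\supset\{k\cdot x\ge t\bar v_c(k)+L+C\}.$$
*If $u^0<c-\eta$ on $\{k\cdot x<L\}$, then for all $t$*
$$D_t\subset\{k\cdot x\ge t\bar v_c(k)+L-C\}.$$

*(b) Suppose that $\{u^0\ge c-\eta\}$ is bounded. If $W=\emptyset$, then $D_t$ is empty for all large $t$. Otherwise $D_t$ lies within a bounded distance of $tW$.*

*(c) If $W\ne\emptyset$ and $u^0\ge c+\eta$ on $B(x_0,R_0)$, then $D_t\supset x_0+tW$ for all $t$.*

In particular, when $W\neq\emptyset$, every sufficiently large bounded droplet stays at bounded Hausdorff distance from $tW$. There is no delay growing with time, even at the corners.

For (c) we need a bounded set that locally contains the trace of a half-space around each of its points. The next lemma provides one; it is proved in Appendix B.

**Lemma 5.4.** *Let $z_1,\dots,z_N\in\mathbb R^d$ and $P=\{\sum_ls_lz_l:|s_l|\le1\}$. For every $b\in P$ there is $k\in\mathbb R^d$ such that $b-z_l\in P$ whenever $k\cdot z_l\le0$.*

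*Proof of Theorem 5.3.* Since $\varepsilon\le\min(c,1-c)$, Lemma 2.3 applies; let $R$ be its radius. Take $\Lambda$ as in (13), and let $n$ be the largest value of $j$ on $\Lambda$. Choose $T\ge n$ with $a^T\|u^0\|\le\varepsilon/4$. For $t\ge T$ we have $e_t\le\varepsilon/2$, and also $\eta\le\varepsilon/4$. Lemma 2.2, (12) and (13) then give two implications:

$$A^+\supset\Lambda\cap\Pi(k,v)\ \text{ for some }k\text{ and some }v\ge\bar v_c(k)\ \Longrightarrow\ u^t(x)\ge c+\eta, \tag{14}$$

$$A^-\subset\{k\cdot y<j\bar v_c(k)\}\ \text{ for some }k\ \Longrightarrow\ u^t(x)<c-\eta . \tag{15}$$

(a) Write $v=\bar v_c(k)$, and let $C=T\big(R+\max_{|k|=1}|\bar v_c(k)|\big)$.

For the first statement, we show that $u^t\ge c+\eta$ on $\{k\cdot x\ge tv+L+C\}$. For $t\le T$ this follows from Lemma 2.3. Let $t>T$, let $x$ lie in this half-space, and let $(y,j)\in\Lambda\cap\Pi(k,v)$. Then $k\cdot(x-y)\ge(t-j)v+L+C$, so $(y,j)\in A^+$ by induction. Now apply (14).

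For the second statement, we show that $u^t<c-\eta$ on $\{k\cdot x<tv+L-C\}$. Again Lemma 2.3 covers $t\le T$. For later $t$, induction shows that $(y,j)\in A^-$ implies $k\cdot(x-y)\ge(t-j)v+L-C$. Hence $k\cdot y<jv$, and (15) applies.

(b) Consider the coordinate hyperplanes and the hyperplanes $k\cdot(w-w')=0$, for distinct $w,w'$ occurring in (11). They cut $\mathbb R^d$ into finitely many rational cones, and $\bar v_c$ is linear on each. Let $k_1,\dots,k_q$ be integer vectors that include generators of all these cones, as well as the basis vectors and their opposites. Then
$$W=\{w:k_i\cdot w\ge\bar v_c(k_i),\ 1\le i\le q\}.$$
This is a bounded set defined by finitely many rational inequalities, which proves the assertion about $W$.

By (a), there is $C'$ such that
$$D_t\subset\{x:k_i\cdot x\ge t\bar v_c(k_i)-C',\ 1\le i\le q\}.$$
If $W=\emptyset$, the function $w\mapsto\max_i(\bar v_c(k_i)-k_i\cdot w)$ is continuous, positive and tends to $+\infty$ at infinity. It thus has a positive minimum, and the set on the right is empty for large $t$.

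If $W\ne\emptyset$, we use Hoffman's bound [11]. It states that the distance to a non-empty polyhedron is at most a constant times the largest violation of its defining inequalities, with a constant depending only on their normals. Applied to $tW$, it gives (b).

(c) We may take $x_0=0$. Let $w_1,\dots,w_r$ be the vertices of $W$. Let $P_i$ be the set given by Lemma 5.4 for the vectors $y-jw_i$, $(y,j)\in\Lambda$, and put $P=P_1+\dots+P_r$. Since $0\in P$, it suffices to prove that
$$u^t\ge c+\eta\quad\text{on }P+tW .$$
By Lemma 2.3, this holds for $t\le\max(T,rn)$ if $R_0$ is large enough.

Let $t$ be larger, and assume the claim at earlier times. Write a point of $P+tW$ as $x=b_1+\dots+b_r+tw$, where $b_l\in P_l$ and $w=\sum\lambda_lw_l$ is a convex combination. Some index $i$ satisfies $t\lambda_i\ge n$. For this index,
$$tw-jw_i\in(t-j)W\qquad(1\le j\le n).$$
Let $k$ be the vector that Lemma 5.4 associates with $b_i\in P_i$. If $(y,j)\in\Lambda$ and $k\cdot(y-jw_i)\le0$, then
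$$x-y=\big(b_i-(y-jw_i)\big)+\sum_{l\ne i}b_l+(tw-jw_i)\in P+(t-j)W .$$
Hence $A^+\supset\Lambda\cap\Pi(k,k\cdot w_i)$. Since $w_i\in W$, we have $k\cdot w_i\ge\bar v_c(k)$, and (14) completes the induction. $\square$

### 5.4 The affine model

In the affine model, $\Phi=m$ is the law of a random pair $(Y,J)$, and $\bar v_c(k)$ is the $c$-quantile of $k\cdot Y/J$. Thus $W$ is the set of points $w$ such that every closed half-space containing $w$ has probability at least $c$ for $Y/J$. This is the depth region of level $c$ in the sense of Tukey [18]. The law of $Y/J$ typically has infinitely many atoms, yet this region is a polytope or empty for every $c\notin\Sigma$.

An exceptional set is necessary in Theorem 5.2(c). The nearest neighbour CML already has thresholds with irrational velocity [2], and (11) fails at those thresholds.

## 6 Smooth and continuous local maps

For a single front inside a plateau, the local map can be smoothed near its threshold [2, 3]. The margin in (12) is uniform in $k$, so one smoothing now serves for all directions and for droplets.

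**Corollary 6.1.** *Consider (4) with $\mu$ carried by $\mathbb Z^d$, and let $c,\varepsilon,\eta$ be as in Theorem 5.3. Let $\tilde f$ be a Borel map such that*
$$f_0-\eta\le\tilde f\le f_1+\eta\ \text{ on }\mathbb R,\qquad\tilde f\le f_0+\eta\ \text{ on }(-\infty,c-\eta),\qquad\tilde f\ge f_1-\eta\ \text{ on }[c+\eta,\infty).$$
*Then Theorem 5.3 holds for $u^{t+1}=\mu*\tilde f\circ u^t$, with the same $\bar v_c$ and $W$. If $\tilde f$ is non-decreasing, this system has in every direction $k$ a monotone travelling wave of velocity $\bar v_c(k)$, uniformly within $\varepsilon/4$ of the front of (4).*

*Proof.* The orbits of the new system are $\eta$-orbits, which gives the first assertion.

For the second, let $\phi$ be the front shape in the direction $k$, and put $\gamma=\eta/(1-a)\le\varepsilon/4$. The non-decreasing functions $U$ with $\|U-\phi\|\le\gamma$ form a complete lattice. By (12), they satisfy $H_{c\pm\eta}\circ U=H_0$. The order-preserving map
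$$U\mapsto\int\tilde f\big(U(\cdot+\bar v_c(k)-k\cdot y)\big)\,d\mu(y)$$
therefore sends this lattice into itself, because $a\gamma+\eta=\gamma$. Tarski's theorem gives a fixed point. $\square$

For instance, if $c\notin\Sigma$ for the affine CML of slope $a$, the corollary applies to the real analytic map
$$\tilde f(u)=au+\frac{1-a}{1+e^{-\beta(u-c)}}$$
for all large $\beta$. The first assertion does not require $\tilde f$ to be monotone. Bounded noise is covered directly by Definition 2.1.

We finally turn to the continuous maps studied in [4]. Let $\mathcal B$ be the set of continuous non-decreasing maps $f:[0,1]\to[0,1]$ for which there is $c_f\in(0,1)$ with $f(u)<u$ on $(0,c_f)$ and $f(u)>u$ on $(c_f,1)$. We give $\mathcal B$ the uniform topology. Fix a finitely supported probability $\ell$ on $\mathbb Z^d$, and consider
$$u^{t+1}=\ell*f\circ u^t\qquad\text{on }[0,1]^{\mathbb Z^d}.$$
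For a unit vector $k$, call $u$ a *$k$-interface* if, for some $L$,
$$\sup_{k\cdot n\le-L}u_n<c_f<\inf_{k\cdot n\ge L}u_n .$$

**Theorem 6.2.** *There is an open and dense set $\mathcal U\subset\mathcal B$ with the following property. To each $f\in\mathcal U$ corresponds a function $\bar v$ of the form (11), locally independent of $f$. For every unit vector $k$ and every $k$-interface $u^0$ there is $C$ such that, for all $t$,*
$$u^t_n<c_f\ \text{ if }k\cdot n<t\bar v(k)-C,\qquad u^t_n>c_f\ \text{ if }k\cdot n>t\bar v(k)+C .$$

In particular, $\bar v(k)$ is the velocity of every planar front from $0$ to $1$ in the direction $k$. We do not claim the droplet estimate of Theorem 5.3 in this class.

*Proof.* We approximate a given map by one whose dynamics contains a finite automaton. We then show that this automaton controls all nearby maps, and compute its velocity.

*Approximation.* Let $f\in\mathcal B$ and $\gamma>0$. Choose a finite set $V\subset[0,1]$ containing $0$ and $1$, with gaps smaller than $\gamma$. Let $S\supset V$ be the finite set of all sums $\sum_n\ell_nr_n$ with $r_n\in V$. Define $g:S\to V$ by $g(0)=0$ and
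$$g(s)=\max\{r\in V:r\le f(s),\ r<s\}\quad(0<s\le c_f),\qquad g(s)=\min\{r\in V:r\ge f(s)\}\quad(s>c_f).$$
This map is non-decreasing and within $\gamma$ of $f$ on $S$.

For a small $\rho>0$, extend $g$ to $[0,1]$ by making it constant on the $2\rho$-neighbourhood of each point of $S$ and affine in between. Let $s_-\le c_f<s_+$ be the consecutive points of $S$ around $c_f$. If $\rho$ is small, the graph of $g$ meets the diagonal only at $0$, at $1$, and once between $s_-$ and $s_+$. Thus $g\in\mathcal B$. Moreover $\|g-f\|\le\gamma+\omega(\gamma)$, where $\omega$ is the modulus of continuity of $f$.

Let $\mathcal U$ be the union of the open balls in $\mathcal B$ of radius $\rho$ about all maps $g$ constructed in this way. It is open and dense.

*Comparison.* Let $\tilde f\in\mathcal B$ satisfy $\|\tilde f-g\|<\rho$. Evaluating $\tilde f$ at $s_-+2\rho$ and $s_+-2\rho$ shows that $c_{\tilde f}$ lies between these two points. Define functions on $\mathbb R$ by
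$$\xi^0=H_0,\qquad\xi^{t+1}(z)=\sum_n\ell_n\,g\big(\xi^t(z-k\cdot n)\big).$$
They are non-decreasing and right continuous, take values in $S$, and equal $0$ and $1$ near $-\infty$ and $+\infty$.

Let $u^t$ be the orbit of a $k$-interface under $\tilde f$. The coupling has finite range, and $0$ and $1$ attract everything on their respective sides of $c_{\tilde f}$. Hence there are $t_0$ and $L$ such that
$$\xi^t(k\cdot n-L)-\rho\le u_n^{t_0+t}\le\xi^t(k\cdot n+L)+\rho$$
holds for $t=0$. These inequalities persist for all $t$, because $g$ is non-decreasing and constant within $\rho$ of each point of $S$.

For $s\in S\setminus\{0\}$, put $x_s^t=\min\{z:\xi^t(z)\ge s\}$. The orbit $u^{t_0+t}$ then crosses the level $c_{\tilde f}$ within distance $L$ of $x_{s_+}^t$. The times before $t_0$ only affect the constant $C$.

*The velocity of the automaton.* Let $\mathcal R_s$ be the set of maps $r:\operatorname{supp}\ell\to S$ with $\sum\ell_ng(r_n)\ge s$. Monotonicity gives
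$$x_s^0=0,\qquad x_s^{t+1}=\min_{r\in\mathcal R_s}\ \max_{n:\,r_n>0}\big(k\cdot n+x_{r_n}^t\big).$$
Thus $x_s^t$ is the value of $t$ rounds of the following game. In state $s$, the minimiser chooses $r\in\mathcal R_s$. The maximiser chooses $n$ with $r_n>0$, receives $k\cdot n$, and moves to state $r_n$. The graph of this game is finite and does not depend on $k$.

By the theorem of Ehrenfeucht and Mycielski [6], the mean payoff game on a finite graph has a value, and both players have optimal strategies depending only on the current position. Denote the value from $s_+$ by $\bar v(k)$.

Fix such a positional strategy $\sigma$ of the minimiser. The best mean payoff against it is $\max_{w\in F_\sigma}k\cdot w$, where $F_\sigma\subset\mathbb Q^d$ is the finite set of mean displacements along the simple cycles reachable from $s_+$. Therefore
$$\bar v(k)=\min_\sigma\max_{w\in F_\sigma}k\cdot w,$$
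which has the form (11) and depends only on $g$.

Finally, every play decomposes into simple cycles and fewer than $\#S$ further rounds. Under an optimal positional strategy of the minimiser, every such cycle has mean at most $\bar v(k)$. Under one of the maximiser, every such cycle has mean at least $\bar v(k)$. As in [20], it follows that $x_{s_+}^t=t\bar v(k)+O(1)$. $\square$

## A Proof of Lemma 3.4

Fix an integer $L\ge3$. Consider the numbers $\alpha>0$ whose binary digits in places $Ln+1$ and $Ln+2$ are $0$ and $1$, for all large $n$. They form a set of Hausdorff dimension at least $1-2/L$ in every interval. To see this, fix finitely many initial digits, choose the remaining free digits independently and uniformly, and apply the mass distribution principle [7, Chapter 4].

For such an $\alpha$ and all large $i$, both digits occur among the first $L+1$ binary digits of the fractional part of $2^i\alpha$. Hence $\operatorname{dist}(2^i\alpha,\mathbb Z)\ge2^{-L-1}$. With $v=1/\alpha$, this gives
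$$\operatorname{dist}(K_i,v\mathbb Z)\ge v\,2^{-L-1}-2^{-i}\ge v\,2^{-L-2}$$
for all large $i$.

Each of the finitely many remaining sets $K_i$ is compact. It is therefore at positive distance from $\{v,2v,\dots\}$ unless $v\in\bigcup_{i,j}K_i/j$, and this union has dimension zero. Since $\alpha\mapsto1/\alpha$ is locally bi-Lipschitz, $E$ has dimension at least $1-2/L$ in every interval. Let $L\to\infty$. $\square$

## B Proof of Lemma 5.4

Among all $s\in[-1,1]^N$ with $\sum s_lz_l=b$, choose one that minimises $\frac12\sum s_l^2$. The constraints are affine, so Lagrange multipliers exist [16, Section 28]. That is, there is $k\in\mathbb R^d$ such that $s$ minimises
$$\sum_l\Big(\tfrac12s_l^2+s_l\,k\cdot z_l\Big)$$
over the whole cube. Thus $s_l$ is the point of $[-1,1]$ nearest to $-k\cdot z_l$.

If $k\cdot z_l\le0$, then $s_l\in[0,1]$. Replacing $s_l$ by $s_l-1\in[-1,0]$ represents $b-z_l$ as a point of $P$. $\square$
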